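\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Unirationality of intersections of quadrics]{On Unirationality of Intersections of Quadrics with a Rational Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth complete intersection of $r\ge 4$ quadrics in $\PP^N$, $N>r(r+1)/2$, over a field of
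characteristic zero is unirational if and only if it has a rational point. The variety need not contain a line, and
neither the variety nor the point is assumed to be general.
\end{abstract}
\maketitle

\section{Introduction}
A smooth projective variety that is unirational over a field $k$ has a $k$-point. The problem of the converse, for
varieties that are unirational over the algebraic closure $\overline k$, goes back to B.\,Segre and Yu.\,Manin
(see [8], [10]). Besides quadrics, there are two classical types of complete intersections for which one point is
known to be enough. These are smooth cubic hypersurfaces of dimension at least two [8] and smooth intersections of two
quadrics in $\PP^N$, $N\ge 4$ (see [10] and [4, \S 2]). We consider the same problem for any number of quadrics.

Let $V$ and $E$ be vector spaces over $k$ of dimensions $N+1$ and $r$. Let $q\colon V\to E$ be a quadratic map, with
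polar map
$$
b(x,y)=q(x+y)-q(x)-q(y).
$$
We call the scheme $X=\{q=0\}\subset\PP(V)=\PP^N$ an \emph{intersection of $r$ quadrics}, whatever its dimension.
Points and lines are geometric unless a field is named, and we use one letter for a point and a vector representing it.
A point $x\in X$ is \emph{nonsingular} if $b(x,\cdot)\colon V\to E$ is surjective, that is, if $X$ is smooth of
dimension $N-r$ at $x$. The remaining points form the closed set $\Sing X$. Thus $X$ is a smooth complete intersection
exactly when $\Sing X$ is empty. The empty set has dimension $-1$.

\begin{definition}
An integral $k$-variety $X$ is \emph{$k$-unirational} if $k(X)$ embeds over $k$ into $k(t_1,\dots,t_m)$ for some $m$.
\end{definition}

The standard parametrizations of complete intersections of low degree are due to U.\,Morin and A.\,Predonzan (see [11])
and were developed in [7], [1] and [3]. They start from a linear subspace of $X$ of positive dimension defined over the
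ground field. For $r$ quadrics the classical construction uses a subspace of dimension $r-2$, which exists on the
general intersection over $\overline k$ only when $N\ge r^2/2+r-2$. Over $k$ there may be no line on $X$ however large
$N$ is. Over $\QQ$ the circle method gives Zariski density of rational points, a consequence of unirationality, for
smooth intersections of $r$ quadrics with a rational point in at least $9r$ variables (see [2], [12]). It gives no
parametrization and does not apply to general fields.

Our main result is the following.

\begin{theorem}\label{th}
Let $k$ be a field of characteristic zero, and let $X\subset\PP^N$ be a smooth complete intersection of $r\ge4$
quadrics over $k$, where
$$
N\ge\frac{r(r+1)}2+1 .
$$
Then $X$ is $k$-unirational if and only if $X(k)\ne\emptyset$.
\end{theorem}

For example, this applies to four quadrics in $\PP^{11}$ and to five quadrics in $\PP^{16}$. For $r=1$ and $r=2$ the
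same bound gives conics and del Pezzo surfaces of degree four. For $r\ge5$ the theorem covers the whole range in which
the classical construction works over $\overline k$, and for $r\ge7$ it goes beyond that range. We also show that the
conclusion holds over every field, finite or imperfect, if $N\ge r^2+3$. We do not treat the remaining part
$2r\le N\le r(r+1)/2$ of the Fano range.

We project $X$ from its tangent space at the given point. For $r=2$ this is the quadric fibration used by
J.-L.\,Colliot-Th\'el\`ene, J.-J.\,Sansuc and P.\,Swinnerton-Dyer in [4]. In general the generic fiber is birational to
an intersection of $r-1$ quadrics, and the tangent directions at the point form a rational multisection. As in the
unirationality criterion of F.\,Enriques, we change the base to this multisection, and the fiber acquires a point. The
bound of Theorem \ref{th} leaves no spare dimension in the resulting induction, so the main work is to control the
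singularities of the fiber and the position of the new point.

Section \ref{s2} describes the projection and contains the inductive step, Proposition \ref{step}. In Section \ref{s3}
we prove Proposition \ref{free}, which treats the points such that all lines through them are free. In Section
\ref{s4} we show that a single projection from an arbitrary point of a smooth intersection leads to such a point
(Proposition \ref{any}), and deduce Theorem \ref{th}. Section \ref{s5} deals with arbitrary characteristic. In Section
\ref{s6} we apply the theorem to varieties over $\QQ$ that have no real lines and are not stably rational.

\section{Projection from a Tangent Space}\label{s2}
In this section $k$ is any field. Let $X$ be an intersection of $r\ge2$ quadrics with a nonsingular $k$-point $p$. The
subspace
$$
T=\ker b(p,\cdot)\subset V
$$
has codimension $r$ and contains $p$. The map $q$ descends to the quotient $T/p$ of $T$ by the line spanned by $p$. It
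defines an intersection of $r$ quadrics
$$
F\subset\PP(T/p)=\PP^{N-r-1},
$$
which parametrizes the lines on $X$ through $p$, and a morphism
$$
\rho\colon\PP(T/p)\setminus F\to\PP(E),\qquad v\mapsto q(v).
$$

Let $K$ be the function field of $\PP(E)$, and let $a\subset E_K$ be the line given by the generic point. Put
$$
V_a=\{w\in V_K : b(p,w)\in a\},\qquad E'=E_K/a .
$$
The space $V_a$ has codimension $r-1$ in $V_K$ and contains $T_K$ as a hyperplane. Since
$q(w+tp)=q(w)+t\,b(p,w)$, the map $q$ induces a quadratic map $q'\colon V_a/p\to E'$, whose polar map we denote by $b'$.
We obtain two intersections of $r-1$ quadrics over $K$:
$$
X'=\{q'=0\}\subset\PP(V_a/p)=\PP^{N-r},\qquad H=X'\cap\PP(T_K/p)\subset\PP^{N-r-1}.
$$
The scheme $H$ contains $F_K$, and $H\setminus F_K$ is the generic fiber of $\rho$.

Let $X_a$ be the generic fiber of the projection
$$
\pi\colon X\setminus\PP(T)\to\PP(E),\qquad x\mapsto b(p,x).
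$$
Projection from $p$ gives an isomorphism
\begin{equation}\label{iso}
X_a\simeq X'\setminus H .
\end{equation}
Indeed, choose a generator $e$ of $a$. On $X'\setminus H$ we have $b(p,w)=\beta e$ and $q(w)=\gamma e$ with $\beta$
invertible, and the inverse map is $w\mapsto w-(\gamma/\beta)p$.

We shall use the following condition:
\begin{equation}\label{star}
b(v,\cdot)\colon T\to E\ \text{ is surjective for a general } v\in T .
\end{equation}
It says that the differential of $q|_T$ is generically surjective. If it holds, then $\rho$ is dominant, so $K$ is a
subfield of the purely transcendental extension
$$
L=k(\PP(T/p))
$$
of $k$. The generic point of $\PP(T/p)$ then gives a point $p'\in H(L)$, which is nonsingular on both $H$ and $X'$.

\begin{prop}\label{step}
Suppose that $X$ is integral and that \eqref{star} holds. If $X'_L$ is integral and $L$-unirational, then $X$ is
$k$-unirational.
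\end{prop}

\begin{proof}
At $p'$ the dimension of $H$ is smaller than that of $X'$, so $X'\setminus H$ is not empty. By \eqref{iso}, the map
$\pi$ is dominant and $k(X)=K(X')$. Therefore
$$
k(X)\subset L(X'_L)\subset L(t_1,\dots,t_m),
$$
and the last field is purely transcendental over $k$.
\end{proof}

\begin{remark}\label{int}
An intersection $X$ of $r\ge 1$ quadrics in $\PP^N$ is geometrically integral if $N>r$ and $\dim\Sing X\le N-r-2$.
Indeed, every component of $X_{\overline k}$ has dimension at least $N-r$ and hence contains a nonsingular point. So
$X_{\overline k}$ is a complete intersection of positive dimension. It is therefore connected and Cohen--Macaulay, and
it is normal by Serre's criterion.
\end{remark}

\section{$k$-Unirational Intersections of Quadrics with a Free Point}\label{s3}
In this section and the next one $k$ has characteristic zero. We call a nonsingular point $p\in X$ \emph{free} if
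$\Sing F=\emptyset$; the scheme $F$ is allowed to be empty. Equivalently, for every line $\langle p,w\rangle\subset X$
the map
$$
V\to E\oplus E,\qquad u\mapsto\bigl(b(p,u),b(w,u)\bigr)
$$
is surjective. With Section \ref{s4} in mind, we allow $X$ to be singular.

\begin{prop}\label{free}
Let $X\subset\PP^N$ be an intersection of $r\ge1$ quadrics such that $N\ge r(r+1)/2+1$ and $\dim\Sing X\le r-2$. If $X$
has a free $k$-point $p$, then $X$ is geometrically integral and $k$-unirational.
\end{prop}

\begin{proof}
Since $(r-1)(r-2)\ge0$, we have $N\ge2r$. Hence $X$ is geometrically integral by Remark \ref{int}. We argue by
induction on $r$, for all fields of characteristic zero at once. For $r=1$ the variety $X$ is a smooth quadric of
positive dimension with a point, so it is rational. Let $r\ge2$. The next two lemmas use only that $p$ is nonsingular
and that $\dim\Sing X\le r-2$.

\begin{lemma}\label{sing}
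One has $\Sing X'\subset\Sing H\subset\Sing F_K$.
\end{lemma}

\begin{proof}
The set $\Sing X$ is too small to dominate $\PP(E)=\PP^{r-1}$. So $X_a$ is the generic fiber of a morphism to
$\PP^{r-1}$ from a smooth scheme of pure dimension $N-r$. As the characteristic is zero, it is empty or smooth of
dimension $(N-r)-(r-1)$. By \eqref{iso}, all points of $X'\setminus H$ are nonsingular on $X'$. The same argument for
$\rho$ shows that all points of $H\setminus F_K$ are nonsingular on $H$.

If $w$ is a nonsingular point of $F_K$, then $b(w,\cdot)$ maps $T$ onto $E$, hence onto $E'$. So $w$ is nonsingular on
$H$. Finally, a nonsingular point of $H$ is nonsingular on $X'$, because $T_K\subset V_a$.
\end{proof}

The second lemma is a version of the standard fact that rational curves through a general point are free
(cf. [9, II.3]). Our point is general only on the divisor $H$, which is enough for lines.

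\begin{lemma}\label{next}
Suppose that \eqref{star} holds and that no line on $H$ through $p'$ meets $\Sing H$. Then $p'$ is a free point of
$X'_L$.
\end{lemma}

\begin{proof}
Let $\ell=\PP(U)$ be a line on $X'$ over $\overline L$, where $U$ has a basis $p',w$. If $\ell\subset H$, put $Y=H$ and
$W=T_K/p$. Otherwise put $Y=X'$ and $W=V_a/p$. In both cases $\ell$ avoids $\Sing Y$. In the first case this is our
assumption. In the second case $\ell$ meets $H$ only at the nonsingular point $p'$, and we apply Lemma \ref{sing}. So
the normal bundle $\NN$ of $\ell$ in $Y$ fits into an exact sequence
\begin{equation}\label{normal}
0\to\NN\to(W_{\overline L}/U)\otimes\OO_\ell(1)\xrightarrow{\ b'\ }E'_{\overline L}\otimes\OO_\ell(2)\to0 .
\end{equation}

Every $K$-derivation $D$ of $L$ extends to $\overline L$, and then acts on $W\otimes_K\overline L$. The map $q'$ is
defined over $K$. Applying $D$ to the identity $q'(sp'+tw)=0$ in the variables $s,t$, we get
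$$
b'(sp'+tw,\ sDp'+tDw)=0 .
$$
Thus $sDp'+tDw$ defines a global section of $\NN$, whose value at $p'$ is the class of $Dp'$.

Since $L$ is the function field of the smooth $K$-variety $H\setminus F_K$, the vectors $Dp'$ span the tangent space to
$H$ at $p'$. If $Y=H$, this is the whole tangent space to $Y$. If $Y=X'$, it is a hyperplane in the tangent space to $Y$
that does not contain the direction of $\ell$. In either case global sections generate the fiber of $\NN$ at $p'$. Hence
$\NN$ has no summand of negative degree, and $H^1(\ell,\NN(-1))=0$. By \eqref{normal}, the map
$$
W_{\overline L}\to E'_{\overline L}\oplus E'_{\overline L},\qquad u\mapsto\bigl(b'(p',u),b'(w,u)\bigr)
$$
is surjective. As $W\subset V_a/p$, this proves the lemma.
\end{proof}

Now we use that $p$ is free. By Lemma \ref{sing}, neither $X'$ nor $H$ has singular points. The scheme $H$ is cut out by
$r-1$ equations in $\PP^{N-r-1}$ and $N\ge2r$, so it is nonempty, of dimension $N-2r$. The scheme $F$ is empty or has
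dimension $N-2r-1$. Hence there is a point $v\in H\setminus F_K$. The map $b(v,\cdot)$ sends $T$ onto $E'$, and
$b(v,v)=2q(v)$ spans $a$. So $b(v,\cdot)$ sends $T$ onto $E$, which gives \eqref{star}.

By Lemma \ref{next}, the point $p'$ is free on the smooth intersection of $r-1$ quadrics $X'_L\subset\PP^{N-r}$. Since
$N-r\ge r(r-1)/2+1$, the variety $X'_L$ is geometrically integral and $L$-unirational by induction. Proposition
\ref{free} now follows from Proposition \ref{step}.
\end{proof}

\section{$k$-Unirational Smooth Intersections with an Arbitrary Point}\label{s4}
If $p$ is not free, then $X'$ may be singular even for smooth $X$. We show that its singular locus is small, and that
the lines through the new point avoid it.

\begin{prop}\label{any}
Let $X\subset\PP^N$ be a smooth complete intersection of $r\ge2$ quadrics, where $N\ge3r-1$, and let $p\in X(k)$ be any
point. Then \eqref{star} holds, $\dim\Sing X'\le r-3$, and $p'$ is a free point of $X'_L$.
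\end{prop}

\begin{proof}
For $\lambda\in E^*$ and $x\in V$ put $\lambda_x=\lambda\circ b(x,\cdot)\in V^*$. Consider the closed sets
\begin{align*}
I&=\{(v,\lambda)\in\PP(T/p)\times\PP(E^*) : \lambda_v|_T=0\},\\
J&=\{(v,\lambda)\in I : q(v)=0\}.
\end{align*}
The image of $J$ in $\PP(T/p)$ is $S=\Sing F$. The first estimate rests on the familiar reason why hyperplane sections
of smooth complete intersections have only isolated singularities (cf. [6, \S 7]).

\begin{lemma}\label{J}
One has $\dim J\le r-2$.
\end{lemma}

\begin{proof}
Since $X$ is smooth, the formula $(x,\lambda)\mapsto\lambda_x$ defines a morphism $X\times\PP(E^*)\to\PP(V^*)$. It is
finite, because the pullback of $\OO(1)$ is the ample bundle $\OO(1,1)$. So the preimage $Z$ of
$\PP(T^\perp)=\PP^{r-1}$ has dimension at most $r-1$.

Let $(v,\lambda)\in J$. The line $\langle p,v\rangle$ lies on $X$, and both $\lambda_p$ and $\lambda_v$ vanish on $T$.
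Hence $(x,\lambda)\in Z$ for every point $x\ne p$ of this line. These pairs form a bundle of affine lines over $J$, so
$\dim J+1\le r-1$.
\end{proof}

\begin{lemma}\label{I}
One has $\dim I\le2r-3$.
\end{lemma}

\begin{proof}
The fiber $I_\lambda$ of $I$ over $\lambda\in\PP(E^*)$ is a linear space. On it we have
$2\lambda(q(v))=\lambda_v(v)=0$, so $J_\lambda$ is cut out in $I_\lambda$ by $r-1$ quadrics. Let
$B_m\subset\PP(E^*)$ be the locus where $\dim I_\lambda=m\ge0$. If $m\le r-2$, then the part of $I$ over $B_m$ has
dimension at most $(r-1)+(r-2)$. If $m\ge r-1$, then for $\lambda\in B_m$ the fiber $J_\lambda$ is nonempty, of
dimension at least $m-(r-1)$. In this case the part of $I$ over $B_m$ has dimension at most $\dim J+r-1$, and we apply
Lemma \ref{J}.
\end{proof}

Since $N-r-1>2r-3$, the set $I$ does not dominate $\PP(T/p)$. This is condition \eqref{star}.

Let $s\in\Sing H$. Then $s\in F_K$ by Lemma \ref{sing}, and $\lambda_s|_T=0$ for some nonzero $\lambda$ vanishing on
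$a$. The condition $\lambda(a)=0$ defines the generic hyperplane of $\PP(E^*)$. By Lemma \ref{J}, it cuts out in $J_K$ a
set of dimension at most $r-3$. Therefore
$$
\dim\Sing X'\le\dim\Sing H\le r-3 .
$$
By Lemma \ref{next}, it remains to prove the following.

\begin{lemma}\label{avoid}
No line on $H$ through $p'$ meets $\Sing H$.
\end{lemma}

\begin{proof}
Write $v=p'$. Recall that $v$ is the generic point of $\PP(T/p)=\PP^{N-r-1}$ over $k$, and that $q(v)$ spans $a$.
Suppose that a line on $H$ joins $v$ to a point $s\in\Sing H$. Then $s\in S(\overline L)$ by Lemma \ref{sing}. From
$q(s)=0$ and $q(v+s)\in a$ we get
$$
b(v,s)=t\,q(v)\qquad\text{for some } t\in\overline L .
$$
We show that this puts $v$ into a constructible subset of $\PP(T/p)$ that is defined over $k$ and has dimension at most
$N-r-2$, which is impossible.

Suppose that $t=0$. For $j\ge1$ let $S_j\subset S$ be the locus of points $s$ for which $b(s,\cdot)\colon T\to E$ has
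rank $r-j$. The fibers of $J$ over $S_j$ are projective spaces of dimension $j-1$. By Lemma \ref{J}, we have
$\dim S_j\le r-1-j$. For $s\in S_j$ the equation $b(\cdot,s)=0$ defines a linear subspace of codimension $r-j$ in
$\PP(T/p)$. The union of these subspaces over $S_j$ has dimension at most
$$
(r-1-j)+(N-r-1)-(r-j)=N-r-2 ,
$$
and for some $j$ it contains $v$.

Suppose that $t\ne0$. Then
$$
q(tv-s)=t^2q(v)-t\,b(v,s)=0 .
$$
So $v$ lies on a line joining a point of $S$ to another point of $F$. We have $\dim S\le r-2\le N-2r-1$, and
$F\setminus S$ is empty or smooth of dimension $N-2r-1$. Hence $\dim F\le N-2r-1$, and the union of all such lines has
dimension at most
$$
(r-2)+(N-2r-1)+1=N-r-2 .
$$
This proves the lemma.
\end{proof}

The proof of Proposition \ref{any} is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th}]
A unirational variety over an infinite field has rational points. Conversely, let $p\in X(k)$. For $r\ge4$ we have
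$r(r+1)/2+1\ge3r-1$, so Proposition \ref{any} applies. Thus \eqref{star} holds, and $X'_L\subset\PP^{N-r}$ is an
intersection of $r-1$ quadrics with a free $L$-point and with singular locus of dimension at most $(r-1)-2$. Moreover,
$N-r\ge r(r-1)/2+1$. By Proposition \ref{free}, the variety $X'_L$ is geometrically integral and $L$-unirational. By
Proposition \ref{step}, the variety $X$ is $k$-unirational.
\end{proof}

\begin{remark}
For three quadrics the same proof works when $N\ge8$. For $r=3$ and $N=7$ our argument gives unirationality only when
$X$ has a free $k$-point.
\end{remark}

\section{$k$-Unirational Intersections in Arbitrary Characteristic}\label{s5}
Now let $k$ be any field. Generic smoothness is no longer available. We replace it by an estimate of ranks, at the cost
of roughly doubling the number of variables.

\begin{prop}\label{rank}
Let $X$ be an intersection of $r\ge1$ quadrics with a nonsingular $k$-point $p$. Suppose that for every nonzero
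$\lambda\in E^*\otimes\overline k$ the bilinear form $\lambda\circ b$ has rank at least $R_r=r^2-r+4$. Then $X$ is
geometrically integral and $k$-unirational. In particular, a smooth complete intersection of $r$ quadrics in $\PP^N$,
$N\ge r^2+3$, is $k$-unirational if it has a $k$-point.
\end{prop}

\begin{proof}
The hypothesis on ranks says that a certain closed subset of $\PP(E^*)$ is empty, so it persists under field
extensions. The set $\Sing X$ lies in the union of the projectivized kernels of the forms $\lambda\circ b$. Since
$R_r\ge2r+1$, we get
$$
\dim\Sing X\le(N-R_r)+(r-1)\le N-r-2 .
$$
Also $N\ge R_r-1>r$, so $X$ is geometrically integral by Remark \ref{int}.

We use induction on $r$. For $r=1$, projection from $p$ shows that $X$ is rational. Let $r\ge2$. Restriction to a
subspace of codimension $c$ lowers the rank of a bilinear form by at most $2c$. So on $T$ every form $\lambda\circ b$
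with $\lambda\ne0$ has rank at least
$$
R_r-2r=r+(r-2)^2\ge r .
$$
The kernels of these restrictions have codimension at least $r$ in $T$ and are parametrized by $\PP^{r-1}$. Hence they
are not dense in $T$, and \eqref{star} holds.

For every nonzero $\lambda$ vanishing on $a$, the form $\lambda\circ b$ on $V_a$ has $p$ in its kernel and has rank at
least $R_r-2(r-1)=R_{r-1}$. Thus $X'_L$ with the nonsingular point $p'$ satisfies the inductive hypothesis, and
Proposition \ref{step} applies.

Finally, if $X$ is a smooth complete intersection, then the projectivized kernel of $\lambda\circ b$ does not meet $X$.
So it has dimension at most $r-1$, and the rank of $\lambda\circ b$ is at least $N+1-r$. For $N\ge r^2+3$ this is at
least $R_r$.
\end{proof}

\begin{remark}
By the Chevalley--Warning theorem, it follows that every smooth complete intersection of $r$ quadrics in $\PP^N$,
$N\ge r^2+3$, over a finite field is unirational over that field.
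\end{remark}

\section{Examples of $\QQ$-Unirational Intersections without Lines}\label{s6}
Let $r\ge4$ and $N\ge r(r+1)/2+1$. To exclude real lines we make the real locus miss a hyperplane, as is done for
quartics in [13]. Consider the $\QQ$-vector space $M$ of $r$-tuples $(q_1,\dots,q_r)$ of quadratic forms vanishing at
the two points
$$
p_\pm=(1:\pm1:1:0:\ldots:0).
$$
The tuples that define smooth complete intersections form a Zariski open subset of $M$. It is nonempty: away from
$p_\pm$ we apply Bertini's theorem, and at $p_\pm$ the differentials of general forms are independent.

The tuples for which the system $q_1=q_2=x_0x_1=0$ has no solution in $\PP^N(\RR)$ form an open subset of $M\otimes\RR$
in the real topology. It is nonempty as well, since we may take
$$
q_1=x_1^2+\dots+x_N^2-2x_0^2,\qquad q_2=x_2^2+\dots+x_N^2-x_1^2 .
$$
Hence some tuple with rational coefficients lies in both subsets. The corresponding variety $X$ is $\QQ$-unirational by
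Theorem \ref{th}. It has no real point on the hyperplane $x_0=0$, so it contains no real line. The function $x_1/x_0$ is
continuous and nonzero on $X(\RR)$ and has opposite signs at $p_+$ and $p_-$. So $X(\RR)$ is disconnected, and $X$ is not
stably rational even over $\RR$. Thus unirationality in Theorem \ref{th} cannot be replaced by stable rationality for
any $N$.

\begin{remark}
Since Theorem \ref{th} holds over all fields of characteristic zero, it has an equivariant form. Suppose that a finite
group $G$ acts on $X$ by projective transformations and fixes a $k$-point. The twist of $X$ by a $G$-torsor over any
extension of $k$ has a rational point, so the ambient Severi--Brauer variety splits. The twist is therefore a smooth
complete intersection of $r$ quadrics in $\PP^N$, and it is unirational by Theorem \ref{th}. By [5, Theorem 1.1],
unirationality of all twists is equivalent to the existence of a dominant $G$-equivariant rational map from a linear
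representation of $G$ to $X$. So such a map exists.
\end{remark}

\end{document}
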